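\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\begin{document}

\title{The Coulomb potential on the Bethe lattice: bound states in all symmetry sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bound states of a particle hopping on the Bethe lattice in an attractive Coulomb potential in every symmetry sector. An explicit formula was previously available for the all-even sector only. We show that this formula extends to all sectors once the principal quantum number is shifted by the phase of a single hypergeometric function. We prove that this phase lies within $\pi/4$ of an elementary classical action, which confines every level, at any coupling, to a window whose two edges are optimal. In addition, we obtain the quantum defects in closed form, and the asymptotic number of bound states near the band edge, both for one charge and for any finite cluster with a net attraction.
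\end{abstract}
\maketitle

\section{Introduction}

The hydrogen atom owes much of its usefulness to the fact that one formula accounts for all of its levels. Its counterpart on the Bethe lattice, which goes back to Ref.~\cite{Gallinar} and describes monopoles in diluted quantum spin ice \cite{diluted}, is known less completely. The Hamiltonian is
\begin{equation}
H=T+C/n,\qquad C<0,
\label{eq:H}
\end{equation}
where $T$ has matrix elements $-t<0$ between neighbors, $n=1,2,\dots$ is the generation, and every node has $K\ge2$ children. Petrova and Moessner \cite{PM} expressed its Green's function through hypergeometric functions, and found the levels $-\sqrt{C^2/j^2+4Kt^2}$, $j=1,2,\dots$, of the all-even sector. The levels of the other sectors were left to a numerical search for poles. As we shall see, those sectors contain all but an exponentially small fraction of the bound states near the band edge.

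In this paper we treat all sectors analytically. We label a sector by the number $m$ of generations from which its states are excluded, and denote its levels below the band by $\omega_{m,1}<\omega_{m,2}<\dots$. With $\tau=\sqrt K\,t$ and $g=|C|/\tau$, we parametrize an energy $\omega<-2\tau$ by
\begin{equation}
\omega=-2\tau\cosh\kappa=-\sqrt{\frac{C^2}{\nu^2}+4Kt^2},\qquad \nu=\frac{g}{2\sinh\kappa}.
\label{eq:param}
\end{equation}
There are three central results.

(a) For every $m>0$ and $j\ge1$, the level $\omega_{m,j}$ is the unique solution of
\begin{equation}
\nu=j+\delta,\qquad
\delta=\frac1\pi\arg F\left(\nu,m;1+\nu+m;e^{2\kappa}+i0\right).
\label{eq:rule}
\end{equation}
Here $F$ is the Gauss hypergeometric function, and its argument is continued from the value $0$ at $\kappa=0$ at fixed $\nu$ and $m$. The all-even result is the case $m=0$, $\delta=0$.

(b) Define the elementary function
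\begin{equation}
\Phi_m(\omega)=\nu-\frac m\pi\arccos\left(\cosh\kappa-\frac\nu m\sinh\kappa\right)-\frac\nu\pi\arccos\left(\cosh\kappa-\frac m\nu\sinh\kappa\right),
\label{eq:Phi}
\end{equation}
with $\arccos x=0$ for $x>1$ and $\arccos x=\pi$ for $x<-1$. Then, for all $m>0$, $j\ge1$ and $g>0$,
\begin{equation}
j-\tfrac14<\Phi_m(\omega_{m,j})<j,
\label{eq:window}
\end{equation}
and neither constant can be improved. A further bound, Eq.~(\ref{eq:narrow}), narrows the window for levels that are semiclassical.

(c) The number $\mathcal N(\varepsilon)$ of states of $H$ below $-2\tau-\varepsilon$ obeys, as $\varepsilon\to0$,
\begin{gather}
\mathcal N(\varepsilon)=[1+o(1)]\,K^{\lfloor R(\varepsilon)+O(\varepsilon^{1/3})\rfloor},
\label{eq:count}\\
R(\varepsilon)=X-a_1\Big(\frac{X^2}{g}\Big)^{1/3}+\frac{a_1^2}{5}\Big(\frac{X}{g^2}\Big)^{1/3}+\frac{3a_1^3-30}{175\,g},\qquad X=\frac{|C|}{\varepsilon},
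\label{eq:R}
\end{gather}
where $-a_j$ is the $j$th zero of the Airy function. A similar law holds for several charges, whose potential is not radial.

Several parts of this problem have a history. The reduction of radial problems to chains is well known \cite{Chen,ASW,PM} and has since been applied to finite and decorated trees \cite{Aryal,Duss}. The Coulomb chain is exactly solvable \cite{Gallinar,Kvitsinsky}, and the chains with $m>0$ are Jacobi matrices of associated Pollaczek polynomials \cite{DLMF}, whose large-degree behavior was obtained in Ref.~\cite{LuoWong}. A hypergeometric equation for the levels is therefore not new. What we add is an equation for each individual level, together with bounds that are uniform in all parameters. Quantization by a phase function is due to Milne \cite{Milne}, and we borrow the language of quantum defect theory \cite{Seaton}. The closest analogues of (b) known to us concern zeros of Bessel functions \cite{Hethcote,FLPS} and of Laguerre polynomials \cite{Gatteschi}. From these works we take the idea of a Sturm comparison after a Liouville transformation. The closest analogue of (c) is due to Sobolev and Solomyak \cite{SS}, who treated metric trees at strong coupling. For power-law potentials they obtained the asymptotics of the logarithm of the number of states, whereas Eq.~(\ref{eq:count}) describes the number itself.

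The plan of the paper is the following. In Section \ref{sec:setup} we recall the mapping to chains (\ref{sec:chains}), solve the chain equation (\ref{sec:decay}), and introduce a phase (\ref{sec:phase}) and its classical counterpart (\ref{sec:action}). Section \ref{sec:bounds}, where the main work is done, compares the two. In Section \ref{sec:spectrum} we deduce (a), (b) and (c). Section \ref{sec:conclusion} contains a summary and some extensions.

\section{Coulomb chains and their phase function}
\label{sec:setup}

In this Section we turn the difference equation in the generation $n$ into a differential equation in the decay rate $\kappa$. This is possible because the solution of the former, viewed at fixed $\nu$, also solves the latter.

\subsection{Symmetry sectors and half-lines}
\label{sec:chains}

Take a node of generation $m\ge1$, and assign to its $K$ children amplitudes that sum to zero. Hopping back to the parent then cancels. Spreading each amplitude uniformly over the descendants in a later generation produces a sequence of states on which $H$ acts as the chain
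\begin{equation}
(H_m\psi)_i=-\tau\left(\psi_{i+1}+\psi_{i-1}+\frac{g}{m+i}\,\psi_i\right),\qquad i\ge1,\quad\psi_0=0.
\label{eq:chain}
\end{equation}
The all-even states give $H_0$. Thus $H$ is the direct sum of $d_m$ copies of each $H_m$ \cite{Chen,PM}, where
\begin{equation}
d_0=1,\qquad d_m=(K-1)K^{m-1},\qquad \sum_{m=0}^{n}d_m=K^n.
\label{eq:deg}
\end{equation}
The last identity shows that no states are missing. The same decomposition holds for any radial potential.

From now on we allow $m$ to be any real number $m\ge0$. The spectrum of $H_m$ below $-2\tau$ is discrete and simple. It is also infinite, since a trial state spread over $l\le i\le 2l$ costs a kinetic energy $O(l^{-2})$ and gains a potential energy of order $1/l$.

\subsection{The decaying solution}
\label{sec:decay}

Let $\mathbf F(a,b;c;z)=F(a,b;c;z)/\Gamma(c)$, which is entire in $a$, $b$, $c$, and put $q=e^{-\kappa}$. For $x\ge0$ define
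\begin{equation}
Y(x)=\frac{\pi\,\Gamma(1+x)}{\Gamma(\nu)}\,q^{x-\nu}\,\mathbf F(-\nu,x;1+x-\nu;q^2).
\label{eq:Y}
\end{equation}
For $0<\nu<1$ and $x>0$, Euler's integral gives
\[
Y(x)=x\sin\pi\nu\int_0^q w^{x-1}f(w)\,dw,\qquad f(w)=\left(\frac{1-qw}{q-w}\right)^{\nu}.
\]
The polynomial $\Pi(w)=w^2-2w\cosh\kappa+1$ vanishes at $w=q$, and $\Pi f'=gf$. For $x>1$, integrating $(w^{x-1}\Pi f)'$ from $0$ to $q$ therefore yields
\begin{equation}
Y(x+1)+Y(x-1)+\frac gx\,Y(x)=2\cosh\kappa\;Y(x).
\label{eq:rec}
\end{equation}
With $g=2\nu\sinh\kappa$, this identity extends to all $\nu>0$ by analyticity, and to $x=1$ by continuity.

As $x\to\infty$, $F(-\nu,x;1+x-\nu;q^2)\to(1-q^2)^\nu$, so that $Y(x)$ behaves as a nonzero multiple of $x^\nu q^x$. The Wronskian of two solutions of Eq.~(\ref{eq:rec}) is constant, so no independent solution is normalizable. Consequently, $\omega$ is a level of $H_m$ if and only if
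\begin{equation}
Y(m)=0,
\label{eq:zero}
\end{equation}
and the eigenstate is then $\psi_i=Y(m+i)$. This is the pole condition of Ref.~\cite{PM}. Since $Y(0)=e^{\nu\kappa}\sin\pi\nu$, the all-even levels are $\nu=j$.

\subsection{The phase function}
\label{sec:phase}

We now treat $\nu,m>0$ as fixed and $\kappa$ as the variable, with primes denoting $d/d\kappa$. Consider
\[
y_{a,b}(z)=\Gamma(1+a)\Gamma(1+b)\,z^{(a+b)/2}\,\mathbf F(a,b;1+a+b;z).
\]
The hypergeometric equation takes the form
\[
4\Big(z\frac{d}{dz}\Big)^2y_{a,b}=\Big[a^2+b^2+2ab\,\frac{1+z}{1-z}\Big]y_{a,b}.
\]
It follows that both $Y(m)=\sin\pi\nu\;y_{-\nu,m}(e^{-2\kappa})$ and
\begin{equation}
W(\kappa)=y_{\nu,m}(e^{2\kappa})
\label{eq:W}
\end{equation}
solve the equation
\begin{equation}
y''+Qy=0,\qquad Q=\lambda\coth\kappa-\nu^2-m^2,\qquad\lambda=2\nu m.
\label{eq:ode}
\end{equation}
This is the continuum Schr\"odinger equation for the Hulth\'en potential \cite{Hulthen}, in which $\nu$ and $m$ enter symmetrically. The function $W$ is positive for $\kappa<0$. We continue it analytically to the strip
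\[
\Sigma=\{0<\operatorname{Im}\kappa<\pi/2\},
\]
which corresponds to the upper half of the $z$ plane. For $\kappa>0$ it denotes the boundary value from $\Sigma$.

Near $z=1$ one has (Ref.~\cite{DLMF}, Eq.~15.8.10)
\[
y_{a,b}=1+ab\,(1-z)\left[\ln(1-z)+2\gamma-1+\chi(a)+\chi(b)\right]+O\!\left((1-z)^2\ln(1-z)\right),
\]
where $\gamma$ is Euler's constant and $\chi(a)=\Gamma'(a)/\Gamma(a)+1/(2a)$. The reflection formula gives $\chi(-\nu)=\chi(\nu)+\pi\cot\pi\nu$. Writing $\Lambda=2\gamma-1+\chi(\nu)+\chi(m)$, we find for small $\kappa>0$
\begin{align}
W&=1-\lambda\kappa\left[\ln2\kappa+\Lambda-i\pi\right]+O(\kappa^2\ln\kappa),
\label{eq:Wsmall}\\
Y(m)&=\sin\pi\nu\left\{1-\lambda\kappa\left[\ln2\kappa+\Lambda\right]\right\}-\pi\lambda\kappa\cos\pi\nu+O(\kappa^2\ln\kappa).\nonumber
\end{align}
These expansions may be differentiated. The real and imaginary parts of $W$ are thus solutions with Wronskian $\pi\lambda$, and $W$ has no zeros for $\kappa>0$. We write
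\begin{equation}
W=Me^{i\phi},\qquad M>0,\qquad\phi(0)=0,\qquad\phi'=\pi\lambda/M^2>0,
\label{eq:milne}
\end{equation}
so that $\phi=\pi\delta$ in the notation of Eq.~(\ref{eq:rule}). Comparing the two expansions gives $Y(m)=\sin\pi\nu\operatorname{Re}W-\cos\pi\nu\operatorname{Im}W$, that is,
\begin{equation}
Y(m)=M\sin(\pi\nu-\phi).
\label{eq:YM}
\end{equation}
Integer values of $\nu$ are included by continuity. The levels are therefore the energies at which $\nu-\delta$ is an integer. It remains to find which integer belongs to which level, and to estimate $\delta$.

\subsection{The classical action}
\label{sec:action}

On the positive axis, $Q$ decreases from $+\infty$ and changes sign at the turning point $\kappa_t$ given by $\tanh(\kappa_t/2)=\min(\nu/m,m/\nu)$. If $\nu=m$, then $\kappa_t=\infty$. The action of Eq.~(\ref{eq:ode}) is
\begin{equation}
\xi=\int_0^{\min(\kappa,\kappa_t)}\sqrt Q\,d\kappa .
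\label{eq:xi}
\end{equation}
To evaluate it, define angles by $\cos\alpha=\cosh\kappa-(m/\nu)\sinh\kappa$ and $\cos\beta=\cosh\kappa-(\nu/m)\sinh\kappa$. For $\kappa<\kappa_t$ they obey $\nu\sin\alpha=m\sin\beta=\sqrt Q\sinh\kappa$. Differentiating the definitions with respect to all three variables gives $\nu\,d\alpha+m\,d\beta=\sqrt Q\,d\kappa$. Hence
\begin{equation}
\xi=\nu\alpha+m\beta,\qquad\partial\xi/\partial m=\beta.
\label{eq:xiclosed}
\end{equation}
With the convention stated below Eq.~(\ref{eq:Phi}), both relations persist for $\kappa\ge\kappa_t$, where
\[
\xi=\pi\mu,\qquad\mu\equiv\min(\nu,m).
\]
Since $\xi=\pi\nu$ for large $m$, the function (\ref{eq:Phi}) is
\begin{equation}
\Phi_m(\omega)=\nu-\frac\xi\pi=\frac1\pi\int_m^\infty\arccos\left(\cosh\kappa-\frac g{2x}\right)dx.
\label{eq:PhiInt}
\end{equation}
The integrand is the local lattice momentum, so $\pi\Phi_m$ is also the classical action of the chain (\ref{eq:chain}). At fixed $g$ and $m$, it increases strictly with $\omega$ wherever it is nonzero, and diverges at the band edge.

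\section{Comparing the phase with the action}
\label{sec:bounds}

We prove in this Section that, for all $\nu,m,\kappa>0$,
\begin{equation}
\xi-\frac\pi4<\phi<\xi,
\label{eq:main}
\end{equation}
and that, for $\kappa<\kappa_t$,
\begin{equation}
\phi<\xi-\frac\pi4+\frac{3\pi}{2\rho},\qquad\rho=\min(\xi,\pi\mu-\xi).
\label{eq:main2}
\end{equation}
Each of the three inequalities needs its own argument.

\subsection{The upper bound}
\label{sec:upper}

In the strip $\Sigma$ we have $\operatorname{Im}(-Q)>0$, while $-Q>0$ on its upper edge and on the negative axis. Let $p=\sqrt{-Q}$, taken in the first quadrant, and let $\sigma=\int_0^\kappa p\,d\kappa$. On the positive axis $\operatorname{Im}\sigma=\xi$, and $p=i\sqrt Q$ for $\kappa<\kappa_t$.

The function $W$ decays as $e^{(\nu+m)\kappa}$ when $\operatorname{Re}\kappa\to-\infty$. Integrating along a horizontal line, we obtain
\[
\overline W\,W'=\int_{-\infty}^{\kappa}\left(|W'|^2-Q|W|^2\right)d\kappa .
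\]
The right side has a positive imaginary part in $\Sigma$, and is positive on the upper edge. Together with Section \ref{sec:phase}, this shows that $W$ has no zeros in the closed strip. Therefore
\[
v=\operatorname{Im}(\ln W-\sigma)
\]
is harmonic in $\Sigma$ and continuous up to the boundary. It equals $0$ on the negative axis and $\phi-\xi$ on the positive axis.

We next examine the rest of the boundary. As $\operatorname{Re}\kappa\to-\infty$, both $W'/W$ and $p$ tend uniformly to $\nu+m$, so $v\to0$. On the upper edge both are real, so $v$ is constant there, and hence zero. At large $z$, $F(\nu,m;1+\nu+m;z)$ behaves as a nonzero multiple of $(-z)^{-\mu}$, with an extra factor $\ln(-z)$ if $\nu=m$ (Ref.~\cite{DLMF}, Sec.~15.8). Thus $W'/W$ and $p$ both tend uniformly to $|\nu-m|$ as $\operatorname{Re}\kappa\to+\infty$, and $v\to0$ at that end too. In particular $\phi(\infty)=\pi\mu$. Since $\phi$ increases strictly,
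\begin{equation}
0<\phi<\pi\mu,
\label{eq:range}
\end{equation}
which proves $\phi<\xi$ for $\kappa\ge\kappa_t$.

Suppose that $v\ge0$ somewhere in $(0,\kappa_t)$. By the maximum principle, $v$ then attains its maximum over the closed strip at some $\kappa_0\in(0,\kappa_t)$. The derivative of $v$ in the imaginary direction cannot be positive at $\kappa_0$. By the Cauchy--Riemann equations, this derivative is $\operatorname{Re}(W'/W-p)=M'/M$. Hence $M'\le0$, and Eq.~(\ref{eq:milne}) gives $\phi''\ge0$. On the other hand, $\xi''=(\sqrt Q)'<0$. Thus $v''(\kappa_0)>0$ along the real axis, which is impossible at a maximum. This proves $\phi<\xi$.

\subsection{The lower bound}
\label{sec:lower}

Let $0<\kappa<\kappa_t$. In the variable $\xi$, the function $Q^{1/4}W$ solves
\begin{equation}
\frac{d^2y}{d\xi^2}+(1+U)y=0,\qquad U=\tfrac12rr''-\tfrac14r'^2,\qquad r=Q^{-1/2}.
\label{eq:LG}
\end{equation}
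The key step is the inequality
\begin{equation}
U\ge-\frac{3}{4\xi^2}.
\label{eq:U}
\end{equation}
To prove it, we use $r\in(0,\infty)$ as the variable and set
\[
A=(\nu+m)^2r^2,\quad B=(\nu-m)^2r^2,\quad N=(1+A)(1+B),\quad L=1-\tfrac13(A+B+5AB).
\]
The identity $Q'=-[Q+(\nu+m)^2][Q+(\nu-m)^2]/\lambda$ gives
\[
r'=\frac{N}{2\lambda r},\qquad\frac{d\xi}{dr}=\frac{2\lambda}{N},\qquad U=-\frac{3NL}{16\lambda^2r^2}.
\]
There is nothing to prove where $L\le0$. The condition $L>0$ defines an interval that begins at $r=0$. On this interval, put $h=\sqrt{N/L}$ and use
\[
r\frac{dN}{dr}=\frac32(N-L),\qquad r\frac{dL}{dr}=-\frac12(N-L)-\frac{16}3AB .
\]
We obtain
\[
N\frac{d}{dr}\frac{r}{\sqrt{NL}}=\frac14\Big(h^3+\frac3h\Big)+\frac{8AB\,h}{3L}\ge1,
\]
by the inequality of arithmetic and geometric means. Dividing by $N$ and integrating from $r=0$ gives $\xi\le2\lambda r/\sqrt{NL}$, which is Eq.~(\ref{eq:U}).

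We now pass to $s=\xi^2/4$, and use dots for $d/ds$. Compare
\[
u=(s'/\lambda)^{1/2}\,W\qquad\text{and}\qquad w=i\pi\sqrt s\,H^{(1)}_1(2\sqrt s),
\]
where $H^{(1)}_1$ is the Hankel function. They obey
\[
\ddot u+\Big(\frac1s+P\Big)u=0,\qquad\ddot w+\frac ws=0,\qquad P=\frac1s\Big(U+\frac3{4\xi^2}\Big)\ge0.
\]
Equation (\ref{eq:xi}) gives $s=\lambda\kappa-(\nu^2+m^2)\kappa^2/3+O(\kappa^3)$. From Eq.~(\ref{eq:Wsmall}) and the series of the Bessel functions, we have, up to terms $O(s^2\ln s)$,
\[
w=1-s\left[\ln s+2\gamma-1-i\pi\right],\qquad u=w-cs,\qquad c=\sum_{a=\nu,m}\Big[\chi(a)-\ln a+\frac1{12a^2}\Big].
\]
The constant $c$ is positive, by Binet's formula
\[
\ln a-\chi(a)=\int_0^\infty\frac{2x\,dx}{(x^2+a^2)(e^{2\pi x}-1)}<\frac1{12a^2}.
\]

Let $\theta=\arg w$, which increases from $\theta(0)=0$. Fix $s_*$ and write $\theta(s_*)=\vartheta+k\pi$, with $0<\vartheta\le\pi$ and $k\ge0$ an integer. The real solutions
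\[
u_*=|u|\sin(\vartheta-\phi),\qquad w_*=|w|\sin(\vartheta-\theta)
\]
are both positive for small $s$. The second has $k+1$ zeros $s_0<\dots<s_k=s_*$. The Wronskian $\Omega=u_*\dot w_*-\dot u_*w_*$ satisfies
\[
\dot\Omega=Pu_*w_*,\qquad\Omega(0^+)=c\sin^2\vartheta\ge0.
\]
If $u_*$ had no zero in $(0,s_0]$, these relations would give $\Omega(s_0)\ge0$, whereas $\Omega(s_0)=u_*\dot w_*<0$. The same Sturm argument places a zero of $u_*$ in each interval $(s_{l-1},s_l]$. Thus $u_*$ has at least $k+1$ zeros in $(0,s_*]$, which means that $\phi\ge\theta$ at $s_*$.

Finally, $\xi|H^{(1)}_1(\xi)|^2$ decreases to $2/\pi$ (Ref.~\cite{Watson}, Sec.~13.74), so that $d\theta/d\xi=2/(\pi\xi|H_1^{(1)}|^2)<1$. Hence $\theta-\xi$ decreases strictly to its limit $-\pi/4$. This proves $\phi>\xi-\pi/4$ for $\kappa<\kappa_t$, and by continuity of $\phi\ge\theta$ also at $\kappa_t$. Beyond $\kappa_t$ the action is constant while $\phi$ increases, which completes the proof of Eq.~(\ref{eq:main}).

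\subsection{Away from the turning points}
\label{sec:narrow}

To prove Eq.~(\ref{eq:main2}) we use the WKB approximation in the complex plane. In the variable $z=e^{2\kappa}$,
\[
\frac{d\sigma}{dz}=\frac1{2z}\left[\frac{(\nu+m)^2-(\nu-m)^2z}{1-z}\right]^{1/2}.
\]
This is a Schwarz--Christoffel map. It takes $\Sigma$ onto the polygon
\[
\left\{\operatorname{Re}\sigma<0,\ 0<\operatorname{Im}\sigma<\tfrac\pi2(\nu+m)\right\}\cup\left\{\operatorname{Re}\sigma\ge0,\ \pi\mu<\operatorname{Im}\sigma<\tfrac\pi2(\nu+m)\right\},
\]
and it takes $(0,\kappa_t)$ onto the vertical side $(0,i\pi\mu)$.

The inverse function $\kappa(\sigma)$ can be continued in two ways. Repeated reflection in the horizontal sides extends it to the half-plane $\operatorname{Re}\sigma<0$. Reflection in the vertical side extends it to the strip $0<\operatorname{Im}\sigma<\pi\mu$. Both extensions are univalent, because different reflected copies have disjoint images.

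The function $u=p^{1/2}W$ solves $d^2u/d\sigma^2=(1+U)u$, where $U=-\frac12\{\kappa,\sigma\}$ and the braces denote the Schwarzian derivative. By the Kraus--Nehari theorem \cite{Nehari}, the Schwarzian of a function univalent in a disk of radius $d$ is at most $6/d^2$ in modulus at the center. On the ray $\sigma=i\xi-x$, $x\ge0$, we therefore have
\[
|U|\le\frac{3}{\max(x,\rho)^2},\qquad\int_0^\infty|U|\,dx\le\frac6\rho .
\]

At the far end of the ray, $ue^{-\sigma}$ tends to a positive constant. Dividing by this constant, we can write $u=e^\sigma(1+\Delta)$, with
\[
\Delta(\sigma)=\frac12\int_{i\xi-\infty}^{\sigma}\big(1-e^{2(\tilde\sigma-\sigma)}\big)U(\tilde\sigma)\left[1+\Delta(\tilde\sigma)\right]d\tilde\sigma .
\]
Iteration of this equation gives the standard bound $|\Delta|\le e^{3/\rho}-1$ \cite{Olver}. At $\sigma=i\xi$, the argument of $1+\Delta$ is $D=\phi-\xi+\pi/4$, which lies in $(0,\pi/4)$ by Eq.~(\ref{eq:main}). For $\rho\ge6$ we conclude that
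\[
D\le\frac{\pi\sqrt2}{4}\sin D\le\frac{\pi\sqrt2}{4}\,\frac{6(\sqrt e-1)}{\rho}<\frac{3\pi}{2\rho}.
\]
For $\rho<6$, the same conclusion follows from $D<\pi/4$. This proves Eq.~(\ref{eq:main2}).

\section{The bound state spectrum}
\label{sec:spectrum}

We now return to the physical parametrization (\ref{eq:param}), in which $\nu$ and $\kappa$ are tied together by the coupling $g$.

\subsection{The exact quantization rule}
\label{sec:rule}

By Eqs.~(\ref{eq:zero}) and (\ref{eq:YM}), the quantity $k=\nu-\delta$ is an integer at $\omega_{m,j}$. Equations (\ref{eq:PhiInt}) and (\ref{eq:main}) then give
\[
k-\tfrac14<\Phi_m(\omega_{m,j})<k.
\]
The min-max principle shows that $\omega_{m,j}$ is continuous in $g$, so $k$ does not depend on $g$. It also shows that $|\omega_{m,j}+\tau g/(m+j)|\le2\tau$. As $g\to\infty$ at fixed $\tau$, we thus have $\kappa\to\infty$ and $\nu\to m+j$. Eventually $\kappa>\kappa_t$ and $\xi=\pi m$, so that $\Phi_m=\nu-m\to j$. Hence $k=j$.

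Conversely, every solution of Eq.~(\ref{eq:rule}) is a level, and we have just seen that it must be the $j$th. This proves (a) and Eq.~(\ref{eq:window}). The limit $g\to\infty$ shows that the upper constant in Eq.~(\ref{eq:window}) is optimal. The lower constant is dealt with in Section \ref{sec:distant}. When $\kappa<\kappa_t$, Eq.~(\ref{eq:main2}) adds
\begin{equation}
0<\Phi_m(\omega_{m,j})-\left(j-\tfrac14\right)<\frac{3}{2\min(\xi,\pi\mu-\xi)} .
\label{eq:narrow}
\end{equation}

Because $\Phi_m$ is monotonic, each level lies between the roots of the two elementary equations $\Phi_m=j-\frac14$ and $\Phi_m=j$. These windows are disjoint for different $j$. It also follows that the number of levels of $H_m$ below any $\omega<-2\tau$ lies between $\lfloor\Phi_m(\omega)\rfloor$ and $\lfloor\Phi_m(\omega)+\frac14\rfloor$.

A terminating case provides a check. For $\nu=m=2$, Eq.~(\ref{eq:zero}) reduces to $(1-q^2)(1-3q^2)=0$. There is thus a level at $q=1/\sqrt3$ when $g=4/\sqrt3$. It has $\Phi_2=2-(4/\pi)\arccos(1/\sqrt3)\approx0.78$, which identifies it as the lowest level of its sector.

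\subsection{The Rydberg series}
\label{sec:rydberg}

Let $j\to\infty$ at fixed $m$ and $g$, so that $\nu\to\infty$ and $2\nu\kappa\to g$. In Euler's integral for $W$, we map the interval of integration onto a half-line and rotate it. This gives
\[
W=m\,e^{(\nu+m)\kappa}\int_0^{i\infty}\frac{x^{m-1}}{(1+x)^{m+1}}\left[1-(e^{2\kappa}-1)x\right]^{-\nu}dx .
\]
The last factor has modulus at most $1$. By dominated convergence, which is uniform for bounded $2\nu\kappa$,
\[
W\to\Gamma(1+m)\,e^{g/2}\,\Psi(m,0;ge^{-i\pi}),
\]
where $\Psi$ is Tricomi's confluent hypergeometric function. The limit solves $d^2y/dg^2=(\frac14-m/g)y$, and its real and imaginary parts have Wronskian $\pi m$. It never vanishes, so the continuous phases converge as well.

Each sector therefore has a Rydberg series of the form (\ref{eq:param}), with
\begin{equation}
\nu=j+\delta_m+o(1),\qquad\delta_m=\frac1\pi\arg\Psi(m,0;ge^{-i\pi}),
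\label{eq:defect}
\end{equation}
where the argument is continued from $0$ at $g=0$. In the first odd sector, $\Psi(1,0;z)=1-ze^zE_1(z)$, and the defect is expressed through the exponential integral:
\begin{equation}
\pi\cot\pi\delta_1=\frac{e^g}{g}-\operatorname{Ei}(g),\qquad0<\delta_1<1 .
\end{equation}

\subsection{Sectors far from the root}
\label{sec:distant}

The opposite limit, $m\to\infty$ at fixed $j$ and $g$, governs the total number of states. With $\eta=(gm)^{-1/3}$ and $a=a_j$, we show that
\begin{gather}
-2\tau-\omega_{m,j}=\frac{|C|}{m}\left[1-\eta E+O(\eta^4)\right],
\label{eq:airy}\\
E=a-\frac{8a^2}{15}\,\eta+\Big(\frac{32a^3}{175}+\frac6{35}\Big)\eta^2.\nonumber
\end{gather}
Put $\ell=\eta m$, so that $\ell^{-2}=g^2\eta^4$, and let $y=i/\ell$. In terms of the lattice second difference $\nabla^2$,
\begin{equation}
\ell^2\Big(\frac{H_m}\tau+2+\frac gm\Big)=-\ell^2\nabla^2+\frac y{1+\eta y}.
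\label{eq:scaled}
\end{equation}
In this subsection primes denote $d/dy$. We take the trial state $f=(\zeta')^{-1/2}\operatorname{Ai}(\zeta-a)$, where
\[
\zeta=y-\eta\Big(\frac{4ay}{15}+\frac{y^2}5\Big)+\eta^2\Big(\frac{88a^2y}{1575}+\frac{22ay^2}{525}+\frac{17y^3}{175}\Big).
\]
It vanishes at $y=0$. For small $\eta$ we have $\zeta'\ge\frac12$ for all $y\ge0$, so $f$ and its derivatives decay exponentially, uniformly in $\eta$. Substitution gives
\[
\frac{f''}{f}=\zeta'^2(\zeta-a)-\tfrac12\{\zeta,y\}=y-\eta y^2+\eta^2y^3-E+O(\eta^3),
\]
with a remainder that grows at most as a power of $y$. Replacing $f''$ by $\ell^2\nabla^2f$ causes a relative error $O(\ell^{-2})=O(\eta^4)$ in norm. By the spectral theorem, the operator (\ref{eq:scaled}) has spectrum within $O(\eta^3)$ of $E$. Hence some level of $H_m$ obeys Eq.~(\ref{eq:airy}).

The window (\ref{eq:window}) tells us which one. At this level, Eq.~(\ref{eq:PhiInt}) gives
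\[
\Phi_m\to\frac1\pi\int_0^{a_j}\sqrt{a_j-y}\,dy=\frac{2}{3\pi}a_j^{3/2}.
\]
For large $m$, the index of the level is therefore the integer $k_j$ with $k_j-\frac14\le\frac2{3\pi}a_j^{3/2}\le k_j$. The positive integers $k_j$ increase strictly with $j$, because the corresponding levels do. Since $\frac2{3\pi}a_j^{3/2}=j-\frac14+o(1)$ (Ref.~\cite{DLMF}, Sec.~9.9), we have $k_j=j$ for large $j$, and hence for all $j$. This proves Eq.~(\ref{eq:airy}). It also shows that the constant $\frac14$ in Eq.~(\ref{eq:window}) cannot be reduced.

\subsection{Counting the bound states}
\label{sec:count}

We first find the value of $m$ at which the binding energy (\ref{eq:airy}) equals $\varepsilon$. Dropping the remainder, we must solve $m=X(1-\eta E)$. Equivalently, $\eta=\eta_0(1-\eta E)^{-1/3}$ with $\eta_0=(gX)^{-1/3}$. Iteration gives
\[
\eta E=a\eta_0-\frac{a^2}5\eta_0^2-\frac{3a^3-30}{175}\eta_0^3+O(\eta_0^4).
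\]
The solution is thus $m=R_j+O(\varepsilon^{1/3})$, where $R_j$ is given by Eq.~(\ref{eq:R}) with $a_j$ in place of $a_1$. The same coefficients occur in the expansion of the largest zeros of Laguerre polynomials \cite{Gatteschi}, which solve the continuum problem. The retained part of Eq.~(\ref{eq:airy}) has a slope close to $-|C|/m^2$, while the remainder is $O(m^{-7/3})$. The remainder therefore shifts the crossing by only $O(\varepsilon^{1/3})$.

It costs nothing extra to treat a finite cluster of charges $C_l$, of either sign, placed at nodes $x_l$:
\begin{equation}
V(x)=\sum_l\frac{C_l}{1+\operatorname{dist}(x,x_l)},\qquad C=\sum_lC_l<0 .
\label{eq:cluster}
\end{equation}
Choose a generation $n_0$ such that no charge lies beyond it, and cut the bonds between generations $n_0-1$ and $n_0$. This perturbation has finite rank, so it changes $\mathcal N$ by $O(1)$. What remains is a finite graph, together with one infinite tree for each node $o$ of generation $n_0$. On that tree the potential is radial about $o$. At its $n$th generation,
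\begin{equation}
V_o(n)=\frac{C}{n+b_o}+O(n^{-3}),\qquad b_o=\frac1C\sum_lC_l\operatorname{dist}(o,x_l).
\label{eq:bo}
\end{equation}
For large $m$, the $m$th chain of this tree differs from $H_{m+b_o}$ by $O(m^{-3})$ in norm, which is below the remainder in Eq.~(\ref{eq:airy}).

The $(m+1)$th chain is the $m$th chain with its first site removed, so its $j$th level cannot be lower. The chains whose $j$th level lies below $-2\tau-\varepsilon$, if there are any, are thus those with $0\le m\le m_j$, for some $m_j$. By Eq.~(\ref{eq:deg}), the tree contributes exactly $\sum_jK^{m_j}$ states. The inversion above gives
\[
m_j=\lfloor R_j-b_o+O(\varepsilon^{1/3})\rfloor,\qquad j=1,2.
\]

The term $j=1$ dominates the sum. Indeed, $V_o(n)\ge C'/n$ for some $C'<0$, and comparison with the all-even levels for the charge $C'$ shows that there are only $O(\varepsilon^{-1/2})$ terms. Each term with $j\ge2$ is at most $K^{m_2}$, and $m_1-m_2$ grows as $(a_2-a_1)(X^2/g)^{1/3}$. Summing over the trees, we arrive at
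\begin{equation}
\mathcal N(\varepsilon)=[1+o(1)]\sum_{o}K^{\lfloor R(\varepsilon)-b_o+O(\varepsilon^{1/3})\rfloor},
\label{eq:countcluster}
\end{equation}
where $R$ is evaluated with the total charge $C$.

For a single charge at the root, we take $n_0=1$ and $b_o=0$, and recover Eq.~(\ref{eq:count}). The ratio $\mathcal N/K^R$ then has no limit: its lower and upper limits are $1/K$ and $1$. Only $O(\varepsilon^{-1/2})$ of these states are all-even.

\section{Summary and Discussion}
\label{sec:conclusion}

We have extended the formula for the all-even levels of the Coulomb problem on the Bethe lattice to every symmetry sector. The extension consists of a shift $\delta$ of the principal quantum number, with $0<\delta<\min(\nu,m)$, given exactly by Eq.~(\ref{eq:rule}). Since $\delta$ depends on the energy, the rule is in general a transcendental equation rather than a closed expression for the level. Its elementary counterpart (\ref{eq:window}) is correct to within a quarter of a quantum number in all cases, from the continuum limit to the atomic limit, and Eq.~(\ref{eq:narrow}) controls its error in the semiclassical regime.

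Two variants of the model are covered without further work. Since $m$ was allowed to be real, the results for individual levels apply to the softened potential $C/(n+b)$ with $b>0$. If the root is given its full coordination number $K+1$, the chains with $m\ge1$ are unchanged apart from their multiplicities. Equation (\ref{eq:countcluster}) then holds with any admissible $n_0\ge2$, and the number of states is larger by the factor $(K+1)/K$.

The counting law shows how strongly the geometry affects a long-range attraction. For hydrogen in three dimensions, the number of states bound by more than $\varepsilon$ grows as $\varepsilon^{-3/2}$. On the Bethe lattice it grows roughly as $K^{|C|/\varepsilon}$, and nearly all of these states are the lowest levels of sectors far from the root. They have no weight at the root, and are therefore invisible in its Green's function. In applications such as spin ice \cite{diluted}, they may matter for any probe that does not respect the symmetry of the tree.

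\end{document}
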